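# Hodge structure and stable topology of singular moduli spaces of sheaves on K3 and abelian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ordinary cohomology of the moduli spaces $M_{mw}$ of semistable sheaves on a K3 surface, and of their Kummer analogues, for every divisibility $m\ge 2$. For $w^2\geq 6$ we give a closed formula for the Betti and mixed Hodge numbers in a range of degrees that grows linearly with $m$ and $w^2$. For every $w^2>0$ we prove that the K3 moduli spaces converge to the Eilenberg–MacLane space $K(\mathbb Z^{23},2)$ as $m\to\infty$. The main tool, valid in all degrees, describes the homology of the moduli spaces as the derived zero locus of a vector field on the homology of the moduli stacks.

## 1. Introduction and notations

Let $S$ be a projective K3 or abelian surface and $w$ a primitive Mukai vector with $w^2>0$. Put $v=mw$ with $m\ge2$, and let $M_v$ be the moduli space of semistable sheaves for a $v$-generic polarization $H$. If $S$ is abelian, let $K_v$ be a fibre of the Albanese map of $M_v$. The spaces $M_v$ (for a K3 surface) and $K_v$ are singular irreducible symplectic varieties [PR1]. The case $m=w^2=2$ gives O'Grady's spaces, and no other case admits a symplectic resolution [KLS].

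Little is known about their ordinary cohomology. The group $H^2$ has rank $23$, respectively $7$ [PR2], and its symmetric powers embed in cohomology up to the middle degree [BL]. Their span is the *Verbitsky component*. For O'Grady's two spaces, Bertini and Giovenzana [BG] used the resolution to find the weights and several Betti numbers. Intersection cohomology has recently been computed in [DHKSV]. To our knowledge, outside O'Grady's case even $b_3$ has not been determined.

We treat all $v$ at once. Let $\operatorname{Exp}(\sum c_\mu\mu)=\prod(1-\mu)^{-c_\mu}$, with $\mu$ running over monomials, and let $\operatorname{Log}$ be its inverse. Put
$$\lambda=s^2+22st+t^2\ \ (S\text{ K3}),\qquad \lambda=s^2+6st+t^2-4s-4t\ \ (S\text{ abelian}),$$
and define
$$\mathbf p=\operatorname{Exp}\frac{\lambda}{1-st},\qquad \sum_{m\ge0}\Phi_mz^m=\operatorname{Exp}\Big((1-st)\operatorname{Log}\Big(1+\frac{\mathbf p\,z}{1-z}\Big)\Big),\qquad \Phi_\infty=\operatorname{Exp}(\lambda-st).$$
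We read $\operatorname{Sym}^{k/2}$ as zero for odd $k$.

**Theorem 1.1.** *Let $S$ be a K3 surface.*

1. *For every $w$, the cup product $\operatorname{Sym}^{k/2}H^2(M_v)\to H^k(M_v)$ is bijective for $k\le m-2$.*
2. *If $w^2\ge6$ and $k\le 3m-3+2\lfloor (w^2+2)/4\rfloor$, then*
$$H^k(M_v)=\operatorname{Sym}^{k/2}H^2(M_v)\oplus N^k$$
*as mixed Hodge structures, with $N^k$ pure of weight $k-m+1$. For $a+b=k-m+1$, the number $(-1)^kh^{a,b}(N^k)$ is the coefficient of $s^at^b$ in $\Phi_m-\Phi_\infty$.*
3. *In the range of (2), $N^k=0$ for $k\le3m+2$. This is sharp: if $w^2\ge10$, then*
$$\dim N^{3m+3}=23\ell_m+24\ell_{m-1}-\ell_{m+1}>0,\qquad \ell_j=\tfrac1j\sum_{i\mid j}(-1)^{j+j/i}\mu(i)\,24^{j/i}.$$
4. *Let $d=\dim M_v$. Then $b_{2d-k}(M_v)=b_k(S^{[d/2]})$ for $k\le2(m-1)w^2-4$.*

For example, $b_1=b_3=b_5=b_7=0$ in both rows of the following table.

| | $b_2$ | $b_4$ | $b_6$ | $b_8$ | $b_9$ | $b_{10}$ | $b_{11}$ | $b_{12}$ |
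|---|---|---|---|---|---|---|---|---|
| $m=2,\ w^2\ge14$ | 23 | 276 | 2300 | 14950 | 2876 | 80730 | 73924 | |
| $m=3,\ w^2\ge10$ | 23 | 276 | 2300 | 14950 | 0 | 80730 | 0 | 406940 |

In the second row $H^{12}$ has a summand of weight $10$ and dimension $30200$. So the purity of even cohomology, proved in [BG] for O'Grady's spaces, fails in general.

**Theorem 1.2.** *Let $S$ be an abelian surface.*

1. *For every $w$, the cup product $\operatorname{Sym}^{k/2}H^2(K_v)\to H^k(K_v)$ is bijective for $k<m/2$.*
2. *If $w^2\ge4$ and $k\le2m-3+w^2/2$, then Theorem 1.1(2) holds for $K_v$, with the series $(\Phi_m-\Phi_\infty)/(1-s)^4(1-t)^4$. In this range $N^k=0$ for $k\le2m+1$.*

When $w^2=0$, the spaces $M_{mw}$ are symmetric products of a surface, and their limit is given by the Dold–Thom theorem. The next result is the analogue for $w^2>0$. It holds integrally.

**Theorem 1.3.** *Let $S$ be a K3 surface with $\operatorname{NS}(S)=\mathbb ZH$, and let $w=(0,H,1)$. The mapping telescope of the embeddings $M_w\to M_{2w}\to M_{3w}\to\cdots$, given by adding a fixed stable sheaf, is an Eilenberg–MacLane space $K(\mathbb Z^{23},2)$.*

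Every $M_v$ on a K3 surface is homeomorphic to a member of such a sequence (see §2).

**Corollary 1.4.** *Let $S$ be a K3 surface, and suppose that $w^2\ge6$ or $m\ge6$. Then $M_v$ is not homotopy equivalent to a projective variety with finite quotient singularities.*

*Proof.* Theorem 1.1 gives $b_4=276$ and $b_{2d-4}=300$, so Poincaré duality fails. ∎

**Remark 1.5.** The proofs treat all multiples of $w$ together, as a monoid under direct sum. This idea comes from Lawson's Bott cofibre sequence for unitary representations [La], which Ramras applied to flat connections [Ra]. Theorem 4.2 and Proposition 7.1 are algebro-geometric counterparts of Lawson's theorem. Deducing stability from bounds on derived indecomposables follows [GKR]. The operator $T$ below is the translation operator of Joyce's vertex algebra (see [Gr]). Comparison with a primitive Mukai vector over integral curves is also used in [dCRS] and [PR1].

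We do not obtain the Betti numbers in the middle range of degrees. We do not claim that the ranges for $w^2\le4$ are optimal.

**Notations.** We work over $\mathbb C$, and (co)homology is rational or complex unless stated otherwise. We write $e=w^2$. For a chain complex $X$, the notation $X\ge a$ means that $H_i(X)=0$ for $i<a$.

## 2. The moduli stacks and their singularities

The pair $(m,e)$ determines $M_v$ and $K_v$ up to algebraic locally trivial deformation [PR1, Theorem 1.7]. Such families are topologically locally trivial, and their cohomology groups form variations of mixed Hodge structure. We may therefore assume that $\operatorname{NS}(S)=\mathbb ZH$ and $w=(0,H,1)$.

Let $\mathfrak M_m$ be the stack of semistable sheaves with Mukai vector $mw$. Let $p:\mathfrak M_m\to M_m$ be its moduli space, and $\Sigma_m\subset M_m$ the strictly semistable locus. Under direct sum, $\mathfrak M=\coprod_{m\ge0}\mathfrak M_m$ and $M=\coprod_{m\ge0}M_m$ are commutative monoids. We call $m$ the *level*. The sum maps of $M$ are finite.

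### Local structure

Let $E=\bigoplus E_i\otimes V_i$ be polystable, where the $E_i$ are distinct stable sheaves of levels $m_i$. Put $G=\prod GL(V_i)$ and $\mathbb V=\operatorname{Ext}^1(E,E)$. Near $E$, the map $p$ is analytically isomorphic to
$$[\mu^{-1}(0)/G]\to\mu^{-1}(0)/\!/G,$$
where $\mu$ is the quadratic moment map on $\mathbb V$ [BMM, Da]. The cone $\mu^{-1}(0)$ is a complete intersection of codimension $\dim G-1$ [KLS]. Since $\dim\operatorname{Ext}^1(E_i,E_j)=m_im_je+2\delta_{ij}$, there is an isomorphism of $G$-modules
$$\mathbb V\cong\mathfrak g^{\oplus2}\oplus\operatorname{End}(V)^{\oplus e},\qquad V=\bigoplus V_i^{\oplus m_i},\quad\dim V=m.\tag{2.1}$$

**Lemma 2.1.** *For $m\ge2$, the singular locus of $\mathfrak M_m$ has codimension at least $(2e-2)(m-1)$.*

*Proof.* A point of $\mu^{-1}(0)$ is a quiver representation, and it is a smooth point if its endomorphisms are scalars. Otherwise it lies in the kernel $\mathbb V^\omega$ of a non-scalar $\omega\in\mathfrak g$ with $\omega^2=\omega$ or $\omega^2=0$. There are finitely many conjugacy classes of such $\omega$. Let $a$ be the rank of $\omega$ on $V$. Replacing an idempotent by $1-\omega$ if necessary, we have $0<a\le m/2$. By (2.1), $\mathbb V^\omega$ has codimension $2\dim G\omega+2ea(m-a)$ in $\mathbb V$.

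Let $L$ be a Levi factor of the centralizer $G^\omega$. If $\omega$ is idempotent, then $L=G^\omega$ and $\mathbb V^\omega$ is a product of two local models.

If $\omega^2=0$, complete $\omega$ to an $\mathfrak{sl}_2$-triple. Taking limits under the corresponding cocharacter gives a linear projection $\mathbb V^\omega\to\mathbb V^{\mathfrak{sl}_2}$ that preserves $\mu^{-1}(0)$. Its target is a product of at most two local models, with total group $L$.

In both cases $\mu^{-1}(0)\cap\mathbb V^\omega$ has codimension at least $\dim L-2$ in $\mathbb V^\omega$. Moreover $\dim G^\omega-\dim L\le a^2+2a(m-2a)$. Hence the $G$-saturation of this intersection has codimension in $\mu^{-1}(0)$ at least
$$2ea(m-a)-1-(\dim G^\omega-\dim L)\ge(2e-2)a(m-a)\ge(2e-2)(m-1).\qquad∎$$

Let $\mathfrak M^\delta=\coprod_{\xi\in M}B\operatorname{Aut}(E_\xi)$, where $E_\xi$ is the polystable sheaf at $\xi$ and the union is discrete. For $a\in\mathbb Z_{>0}^k$, let $f_a:\mathfrak M^k\to M$ be the map $(F_i)\mapsto\sum a_i[F_i]$.

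**Lemma 2.2.** *There is a triangulation of $M_m$, with $\Sigma_m$ as a subcomplex, that has the following property. Let $U$ be the open star, in $M_m$ or in $\Sigma_m$, of a simplex with barycentre $\xi$. Then for every $a$, the part of $(\mathfrak M^\delta)^k$ over $\xi$ maps to $f_a^{-1}(U)$ by an integral homology equivalence. The same holds with $M$ in place of $\mathfrak M$.*

*Proof.* The local models are cones, and $p^{-1}\Sigma_m$ is a subcone in each of them. So the stalk of $R^ip_*\mathbb Z$ at $\xi$ is $H^i(B\operatorname{Aut}E_\xi,\mathbb Z)$, before or after restriction to $\Sigma_m$. These sheaves are locally constant on the strata of fixed polystable type.

The map $f_a$ is $p^k$ followed by a finite map. Hence the stalk of $Rf_{a*}\mathbb Z$ at $\xi$ is the cohomology of the part of $(\mathfrak M^\delta)^k$ over $\xi$. After deleting factors of level zero, only finitely many maps occur over $M_m$. So one triangulation makes all these complexes constructible, and then their sections over a star equal their stalks. ∎

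### Global structure

Let $m\ge2$, and let $B$ be the variety of integral curves of class $mH$. Let $\mathfrak J\subset\mathfrak M_m$ and $J\subset M_m$ be the open sets of sheaves whose Fitting support lies in $B$. Then $J$ is smooth, $\pi:J\to B$ is a relative compactified Jacobian, and $\mathfrak J\to J$ is a $\mathbb G_m$-gerbe. Put
$$\kappa=(m-1)e-1,\qquad k_m=(2e-2)(m-1)-2\le2\kappa-2.$$

Curves of class $aH$ move in a family of dimension $a^2e/2+1$. So the non-integral curves of class $mH$ have codimension $\kappa$. By [Yu], the support morphism on the stack of semistable sheaves has all its fibres of the same dimension. Thus the complement of $\mathfrak J$ has codimension at least $\kappa$. The same holds for every Mukai vector $(0,mH,*)$.

**Lemma 2.3.** *Take coefficients in a field $\Bbbk$.*

1. *The restriction $H^k(\mathfrak M_m)\to H^k(\mathfrak J)$ is bijective for $k\le k_m$, also with local coefficients.*
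2. *Suppose that $me=rb$, that $r$ is invertible in $\Bbbk$, and that $v'=(0,mH,m+b)$ is primitive. Then*
$$H^k(M_m\setminus\Sigma_m)\cong H^k(J)\cong H^k(M_{v'})\qquad\text{for }k\le2\kappa-2.$$
*This also holds for local systems pulled back from the space of all curves of class $mH$.*

*Proof.* On a local complete intersection the shifted constant sheaf is perverse. So removing a closed subset of codimension $c$ does not change $H^k$ for $k\le c-2$. On a smooth space the same holds for $k\le2c-2$. Removing first the singular locus, by Lemma 2.1, and then the rest of the complement of $\mathfrak J$ proves (1).

For (2) it remains to compare $J$ with the analogous open set $J'\subset M_{v'}$. Let $\mathcal G\to B$ be the relative $\operatorname{Pic}^0$, and let $\Gamma=\mathcal G[r]$, which is étale over $B$. The $r$-th roots of the restriction of $H$ to the curves form a $\Gamma$-torsor, and $J'$ is the twist of $J$ by this torsor. Hence $[J/\Gamma]\cong[J'/\Gamma]$ over $B$.

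The map $[J/\Gamma]\to[B/\Gamma]$ is proper. Its higher direct images are the sheaves $R^i\pi_*\Bbbk$ with the trivial action of $\Gamma$, because $\mathcal G$ has connected fibres. The bar complex of $\Gamma$ with coefficients in $\Bbbk$ is a resolution of the constant sheaf, as one checks on stalks. So sheaves with trivial action have the same cohomology on $[B/\Gamma]$ and on $B$. The Leray spectral sequences now give $H^*(J)\cong H^*([J/\Gamma])\cong H^*(J')$. ∎

## 3. The cohomology of the moduli stacks

Let $P$ be the free graded-commutative algebra on symbols for the Künneth components of positive degree of the Chern character of a universal sheaf. It has one copy of $H^{\rm even}(S)$ in each positive even degree, and one copy of $H^{\rm odd}(S)$ in each odd degree. It is pure, and its signed Hodge series is $\mathbf p$. The tautological maps $\tau_m:P\to H^*(\mathfrak M_m)$ are compatible with adding a fixed sheaf.

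Put $n=e/2+1$ if $S$ is a K3 surface, and $n=e/2$ if $S$ is abelian.

**Proposition 3.1.** *The map $\tau_1$ is bijective in degrees at most $n$. For $m\ge2$, the map $\tau_m$ is bijective in degrees at most $k_m$.*

*Proof.* A primitive tautological class $u$ of degree $2$ has weight one for the scalar automorphisms, for example $u=c_1(\det R\Gamma)/m$. So $H^*(\mathfrak M_1)=H^*(M_1)[u]$ and $H^*(\mathfrak J)=H^*(J)[u]$.

For primitive $v'$, the space $M_{v'}$ deforms to $S^{[n']}$ with $n'=v'^2/2+1$, respectively to $S^{[n']}\times\widehat S$ with $n'=v'^2/2$ [Yo]. By Göttsche's formula [GS], $H^*(M_{v'})[u]$ and $P$ have the same dimensions in degrees at most $n'$. Since $\tau_1$ is surjective [Ma1], the first claim follows.

Let $m\ge2$. We have $k_m<m^2e/2$. By Lemma 2.3 with $b=1$, it is therefore enough to show that $P\to H^k(\mathfrak J)$ is onto for $k\le k_m$.

We use the following result of [DHKSV, §1]. The cohomological Hall algebra $\bigoplus_jH^{BM}_*(\mathfrak M_j)$ is generated by the classes $\tau_j(\alpha)\cap[\mathfrak M_j]$, where $[\mathfrak M_j]$ is the reduced virtual class. Products of classes of positive level are supported on strictly semistable sheaves, so they vanish on $\mathfrak J$. Hence the image of $H^{BM}_*(\mathfrak M_m)$ in $H^*(\mathfrak J)$ is tautological. This image contains $H^k(\mathfrak J)$ for $k\le2\kappa-2$, by the codimension estimate in §2. ∎

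## 4. Algebraic resolutions

### Chain algebras

Singular chains lift to a symmetric monoidal $\infty$-functor from complex varieties to complexes of mixed Hodge structures [Dr, CH]. We extend this functor to stacks by colimits and apply the exact tensor functor $\operatorname{gr}_F\operatorname{gr}^W$. The monoids $\mathfrak M$ and $M$ then give commutative dg algebras $R$ and $C$ over $\mathbb C$, with
$$H(R)=\bigoplus_mH_*(\mathfrak M_m),\qquad H(C)=\bigoplus_mH_*(M_m).$$
They are graded by level, degree and Hodge type. We give a homology class the type and weight of the dual cohomology class. Its *defect* is its degree minus its weight.

Subscripts on algebras denote levels. Before localization, all algebras have $A_0=\mathbb C$. We call $A$ *free* if it is free after forgetting the differential. We use three standard facts about the derived indecomposables $Q(A)$; see [BaM, GKR].

- **(Q1)** If $A$ is free, $Q(A)$ is the complex of generators. In general, $H(A)$ is a subquotient of $\operatorname{Sym}HQ(A)$. A map that is a quasi-isomorphism on $Q$ is a quasi-isomorphism.
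- **(Q2)** $Q(A)_m$ is computed by the Harrison complex. This has a finite increasing filtration whose $k$-th piece, for $1\le k\le m$, is a natural direct summand of $(A_{>0}^{\otimes k})_m[k-1]$. The first piece is $A_m$.
- **(Q3)** $Q(A)$ is the colimit of the $i$-fold reduced bar constructions of $A$, desuspended $i$ times.

**Proposition 4.1.** *There are natural isomorphisms*
$$HQ(R)_m\cong H_*(\mathfrak M_m,p^{-1}\Sigma_m),\qquad HQ(C)_m\cong H_*(M_m,\Sigma_m).$$

*Proof.* Let $\mathfrak M'\subset\mathfrak M$ be the submonoid obtained by replacing $\mathfrak M_m$ with $p^{-1}\Sigma_m$, and let $R'$ be its chain algebra. By (Q2), the cone of $Q(R')_m\to Q(R)_m$ is the chain complex of the pair $(\mathfrak M_m,p^{-1}\Sigma_m)$. We must show that $Q(R')_m$ is acyclic, and for this we may forget the Hodge structures.

By (Q3), $Q(R)_m$ is a homotopy colimit of shifts of the chain complexes of the spaces $(\mathfrak M^k)_m$. The maps in the diagram add factors, permute them, insert zeros, or discard components. All of them lie over $M_m$. Restricting each space to a subset $U\subset M_m$ therefore defines a complex $Q_U$, and $Q_{\Sigma_m}=Q(R')_m$.

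The functor $U\mapsto Q_U$ satisfies Mayer–Vietoris. So it suffices to show that $Q_U$ is acyclic when $U$ is a star in $\Sigma_m$, with barycentre $\xi$. By Lemma 2.2, $Q_U$ is the summand over $\xi$ of $Q(C_*(\mathfrak M^\delta))$.

Now $H_*(BGL_k)=\operatorname{Sym}^kH_*(B\mathbb G_m)$. Hence $H_*(\mathfrak M^\delta)$ is freely generated by one copy of $H_*(B\mathbb G_m)$ for each stable sheaf. Since $\xi$ is not stable, the summand vanishes.

The proof for $C$ is the same, because $M$ is, as a set, the free commutative monoid on the stable sheaves. ∎

### The zero locus of the translation operator

Tensoring with $\mathcal O_{\mathbb P^1}(1)$ gives a morphism of monoids $\mathfrak M\to\operatorname{Map}(\mathbb P^1,\mathfrak M)$. It is the identity at a base point of $\mathbb P^1$, and it is constant on $M$. On chains it gives an algebra map
$$R\to R\otimes H^*(\mathbb P^1)=R\oplus R\epsilon,$$
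which lifts the identity of $R$ and lies over the constant map $C\to C\oplus C\epsilon$.

Choose models with $R$ free and $p_*:R\to C$ surjective. The map above is then represented by a section of $R\oplus(\ker p_*)\epsilon\to R$. In other words, we obtain a derivation $T$ of $R$, of degree $2$ and type $(1,1)$, with
$$dT=Td,\qquad p_*T=0.$$

For a free algebra $A$ with such a derivation, define its *derived zero locus* by
$$Z(A)=\operatorname{Sym}_A(\Omega^1_A[3]),\qquad d(\delta a)=Ta-\delta(da).$$
Here $\delta$ is the universal derivation, of degree $3$ and type $(1,1)$. The algebra $Z(A)$ is free, and $Q(Z(A))$ is the cone of $T$ on $Q(A)$.

The construction commutes with localization. It preserves $T$-equivariant quasi-isomorphisms between localizations of free algebras, as one sees by filtering by symmetric powers of $\Omega^1_A$.

**Theorem 4.2.** *The map $Z(R)\to C$ given by $a\mapsto p_*a$ and $\delta a\mapsto0$ is a quasi-isomorphism.*

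*Proof.* By the description of stalks in Lemma 2.2,
$$H^*(\mathfrak M_m,p^{-1}\Sigma_m)=H^*_c(M_m\setminus\Sigma_m,Rp_*\mathbb C).$$
By Leray–Hirsch this equals $H^*(M_m,\Sigma_m)[u]$. Tensoring with $\mathcal O(1)$ fixes classes pulled back from $M_m$ and sends $u$ to $u+\epsilon$. So under Proposition 4.1, the operator $T$ on $HQ(R)$ is dual to $\partial/\partial u$. It is therefore injective, and $p_*$ identifies its cokernel with $HQ(C)$. The theorem follows from (Q1). ∎

## 5. The cohomology of the spaces $M_v$

In this section $S$ may be of either kind. Let $x\in R_1$ be a cycle representing a point. We may take $x$ to be one of the generators of $R$. Let $M_\infty$ be the telescope of the spaces $M_m$, and let $\Pi$ be the graded dual of $P$. Proposition 3.1 gives
$$H(R[x^{-1}])=\Pi[x^{\pm1}].$$
Put $\sigma_S=3$ for a K3 surface and $\sigma_S=2$ for an abelian surface. The part $\Pi^+$ of positive degree then satisfies $\Pi^+\ge\sigma_S-1$.

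**Lemma 5.1.** *The algebra $H^*(M_\infty)$ is pure and is freely generated in degrees $1$ and $2$. Its signed Hodge series is $\Phi_\infty$.*

*Proof.* The Chern character is additive. So $P$ is a primitively generated Hopf algebra, and $\Pi$ is free on the duals of its generators. Tensoring with $\mathcal O(1)$ multiplies the Chern character by $1+\epsilon$. Hence $T$ maps the indecomposables of $\Pi$ of degree $k$ isomorphically onto those of degree $k+2$, for every $k\ge1$. Moreover $x^{-1}Tx$ is the nonzero indecomposable of degree $2$ corresponding to $w$.

Choose cycles $y_\alpha\in R[x^{-1}]_0$ that complete $x^{-1}Tx$ to a basis of the indecomposables of degrees $1$ and $2$. Then
$$\Pi\ \text{ is freely generated by the classes }\ T^i(x^{-1}Tx)\ \text{ and }\ T^iy_\alpha\qquad(i\ge0).\tag{5.1}$$

Let $A$ be the free algebra on $x^{\pm1}$, the $T^{i+1}x$ and the $T^iy_\alpha$, with zero differential. By (5.1) it maps to $R[x^{-1}]$ by a $T$-equivariant quasi-isomorphism. The complex $Z(A)$ is the Koszul complex on the generators $T^{i+1}x$ and $T^{i+1}y_\alpha$. So Theorem 4.2 identifies $H_*(M_\infty)$ with the free algebra on the $y_\alpha$. This gives purity and the series.

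Finally, $H^*(M_\infty)$ is a connected commutative Hopf algebra, hence free. Its Poincaré series determines the degrees of its generators. ∎

We now compare $R$ with an algebra whose positive levels are already stable. Factor the natural map as
$$R\to\widetilde R\xrightarrow{\ \sim\ }\mathbb C\oplus R[x^{-1}]_{>0},$$
where $\widetilde R$ is obtained by freely adjoining families of variables $y,Ty,T^2y,\dots$ of positive level. Then $H(\widetilde R)_j=\Pi$ for all $j\ge1$, and $R[x^{-1}]\to\widetilde R[x^{-1}]$ is a quasi-isomorphism.

For $A=R$ or $\widetilde R$, put
$$\bar A=A/(x),\qquad F(A)=\operatorname{Sym}(Q(A)[3]),\qquad D_m(A)=\big(Z(A)[x^{-1}]/Z(A)\big)_m.$$
The shift in $F(A)$ also raises weights by $2$. The complexes $Q(A)$ and $Q(\bar A)$ differ only by the class $x$. Filter $Z(A)$ by the total level of the factors $\delta a$. This gives an increasing exhaustive filtration of $D_m(A)$ with pieces
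$$\big(A[x^{-1}]/A\big)_{m-j}\otimes F(A)_j,\qquad j\ge0.\tag{5.2}$$

**Proposition 5.2.** *Let $m\ge2$. The map $H_k(Z(\widetilde R)_m)\to H_k(M_\infty)$ is surjective for all $k$. Its kernel has defect $m-1$, and vanishes for $k<\sigma_S(m+1)$. The signed Hodge series of $Z(\widetilde R)_m$ is $\Phi_m$.*

*Proof.* The homology of $\widetilde R/(x)$ is $\mathbb C\oplus\Pi^+$, with $\Pi^+$ in level one. By (Q2), $HQ(\widetilde R)_j$ has defect $j-1$. Apart from the class $x$, it lies in degrees at least $\sigma_Sj-1$.

Now apply (Q2) to $\widetilde R$ itself. The $k$-th piece has defect $k-1$. So $HQ(\widetilde R)_j$ embeds $T$-equivariantly in $(x\Pi)^{\otimes j}[j-1]$. In the generators (5.1), $T$ acts on this space as a derivation preserving the polynomial degree, plus multiplication by a nonzero even linear form. Hence $T$ is injective.

It follows that $HQ(Z(\widetilde R))_j=\operatorname{coker}T$ has defect $j-1$. By (Q1), $H(Z(\widetilde R)_m)$ has defect at most $m-1$.

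Next, the homology of $F(\widetilde R)_j$ has defect $j$. Its generator $\delta x$ has degree $3$ and square zero. Every other generator of level $i$ has degree at least $\sigma_Si+2$. Thus $F(\widetilde R)_j\ge\sigma_Sj+2$ for $j\ge2$.

The first factor in (5.2) has homology $0$ for $j<m$, $\Pi^+$ for $j=m$, and $\Pi$ for $j>m$. So $H(D_m(\widetilde R))$ has defect at least $m$, and $D_m(\widetilde R)\ge\sigma_S(m+1)+1$.

Consider the exact sequence
$$H_{k+1}(D_m(\widetilde R))\to H_k(Z(\widetilde R)_m)\to H_k(M_\infty)\to H_k(D_m(\widetilde R)).$$
The last map vanishes, since $H_*(M_\infty)$ has defect zero. The first map lowers the defect by one, so its image has defect at least $m-1$. With the upper bound above, this proves the statements about the kernel.

Finally, write brackets for signed Hodge series, with $z$ recording the level. Then
$$\operatorname{Exp}[Q(\widetilde R)]=[\widetilde R]=1+\frac{\mathbf pz}{1-z},\qquad [Q(Z(\widetilde R))]=(1-st)[Q(\widetilde R)].$$
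This gives the series $\Phi_m$. ∎

Let $\Delta_j$ be the cone of $R_j\to\widetilde R_j$.

**Proposition 5.3.** *Let $1\le\sigma\le\sigma_S$ and $\nu\ge2\sigma-1$. Suppose that $\Delta_j\ge\nu+\sigma(j-1)$ for all $j\ge1$. Put $\rho=\nu+\sigma(m-1)$. Then $H_k(Z(R)_m)\to H_k(Z(\widetilde R)_m)$ is bijective for $k\le\rho-2$.*

*Proof.* Put $c=\nu-2\sigma+1\ge0$. The cone of $\bar R_j\to(\widetilde R/(x))_j$ is the cone of $\Delta_{j-1}\to\Delta_j$, so it is $\ge\sigma j+c$. Hence $\bar R_j\ge\sigma j-1$.

By (Q2), it follows that $Q(\bar R)_j\ge\sigma j-1$, and that the cone of $Q(R)_j\to Q(\widetilde R)_j$ is $\ge\sigma j+c$. Since $\sigma\le3$, we get
$$F(R)_j\ge\sigma j,\qquad F(\widetilde R)_j\ge\sigma j,\qquad \operatorname{cone}\big(F(R)_j\to F(\widetilde R)_j\big)\ge\sigma j+c+3.$$

Filter the cone of $D_m(R)\to D_m(\widetilde R)$ as in (5.2).

- For $j<m$, the piece is $\Delta_{m-j}\otimes F(R)_j[1]$, which is $\ge\rho+1$.
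- For $j=m$, the first factors agree, and the piece is $\ge(\sigma-1)+\sigma m+c+3=\rho+3$.
- For $j>m$, the first factors agree, and the piece is $\ge\sigma(m+1)+c+3=\rho+4$.

The two localizations are quasi-isomorphic. So the cone of $Z(R)_m\to Z(\widetilde R)_m$ is $\ge\rho$. ∎

**Corollary 5.4.** *Suppose that one of the following holds:*

- *$k\le m-2$;*
- *$S$ is a K3 surface, $e\ge6$, and $k\le3m-3+2\lfloor n/2\rfloor$;*
- *$S$ is abelian, $e\ge4$, and $k\le2m-3+n$.*

*Then $H^k(M_m)=H^k(M_\infty)\oplus N^k$ as mixed Hodge structures. The summand $N^k$ is pure of weight $k-m+1$ and vanishes for $k<\sigma_S(m+1)$. Its signed Hodge numbers are the coefficients of $\Phi_m-\Phi_\infty$.*

*Proof.* Proposition 3.1 gives $\Delta_1\ge n+1$, and $\Delta_j\ge(2e-2)(j-1)-1$ for $j\ge2$. For a K3 surface there is no odd homology in level one, so $\Delta_1\ge2\lfloor n/2\rfloor+2$. Also $\Delta_2\ge2$ in all cases, because $H_1(\mathfrak M_1)$ already maps onto the degree one part of $\Pi$.

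The hypothesis of Proposition 5.3 therefore holds in the three cases with
$$(\sigma,\nu)=(1,1),\qquad(3,\,2\lfloor n/2\rfloor+2),\qquad(2,\,n+1).$$
Now combine Theorem 4.2 with Propositions 5.2 and 5.3. The image of $H^k(M_\infty)$ is a pure substructure mapping isomorphically onto $\operatorname{gr}^W_k$. It is thus a complement to $N^k=W_{k-1}H^k(M_m)$. ∎

*Proof of Theorem 1.1.* Parts (1) and (2), and the vanishing in (3), follow from Lemma 5.1 and Corollary 5.4.

For the rest of (3), set $s=t$ and $q=t^2$, so that $\mathbf p=1+24q+O(q^2)$. We have
$$(1-z)\sum_m\Phi_mz^m=\big(1+(\mathbf p-1)z\big)\sum_jf_jz^j,$$
where
$$\sum_jf_jz^j=(1-qz)\operatorname{Exp}\big(-q\operatorname{Log}(1+(\mathbf p-1)z)\big).$$
By Möbius inversion, $\operatorname{Log}(1+24y)=\sum_j(-1)^{j-1}\ell_jy^j$. Hence $f_j=(-1)^j(\ell_j+\ell_{j-1})q^{j+1}+O(q^{j+2})$ for $j\ge2$. Since $\Phi_{m+1}-\Phi_m=f_{m+1}+(\mathbf p-1)f_m$, we obtain
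$$\Phi_m-\Phi_\infty=(-1)^{m+1}(23\ell_m+24\ell_{m-1}-\ell_{m+1})\,q^{m+2}+O(q^{m+3}).$$
Weight $2m+4$ corresponds to degree $3m+3$, which lies in the range of (2) when $e\ge10$. The coefficient equals $(24\ell_m-\ell_{m+1})+(24\ell_{m-1}-\ell_m)$. Both terms are positive, because $\ell_1=24$, $\ell_2=300$ and $|j\ell_j-24^j|\le2\cdot24^{j/2}$.

For (4), note that $\Sigma_m$ has codimension $2\kappa$. So for $k\le2\kappa-2$, the group $H^{2d-k}(M_m)=H_c^{2d-k}(M_m\setminus\Sigma_m)$ is dual to $H^k(M_m\setminus\Sigma_m)$. Now apply Lemma 2.3(2) with $b=1$. ∎

## 6. The cohomology of the spaces $K_v$

Let $S$ be abelian. The Albanese maps $M_m\to S\times\widehat S$ of [Yo] are additive under direct sums, and each becomes a product after an isogeny. For a torsion character $\chi$ of $\pi_1(S\times\widehat S)$ we therefore have
$$H^*(M_m,\chi)\cong H^*(S\times\widehat S)\otimes H^*(K_{mw})_{\chi^{-1}},\tag{6.1}$$
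where the subscript denotes an eigenspace of the monodromy. For $\chi=1$ this is an isomorphism of algebras and of mixed Hodge structures. So Corollary 5.4 gives Theorem 1.2 for the invariant part of $H^*(K_v)$. It remains to bound the other eigenspaces.

**Lemma 6.1.** *Let $\chi\ne1$. Then $H^k(\mathfrak M_1,\chi)=0$ for $k<e/2$. For $m\ge2$, we have $H^k(\mathfrak M_m,\chi)=0$ for $k\le k_m$.*

*Proof.* A nontrivial rank one local system on $S^{[n']}\times\widehat S$ has no cohomology in degrees below $n'$. Indeed, in the decomposition of [GS], only partitions of $n'$ with all parts at least $2$ can contribute, and their shifts are at least $n'$. This proves the first claim, and the analogous statement for every primitive $v'$.

Let $m\ge2$. By Lemma 2.3(1) it suffices to show that $H^k(J,\chi)=0$ for $k\le k_m$. Write $\chi=\chi_1\boxtimes\chi_2$, where $\chi_2$ is pulled back by the determinant. If $\chi_1=1$, then $\chi$ comes from the space of curves. Lemma 2.3(2) then reduces the claim to the primitive case, since $k_m<m^2e/2$.

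Suppose that $\chi_1$ has order $i\ge2$. The connected group $\mathcal G_b$ acts on the fibre $J_b$. A loop in $\mathcal G_b$ acts on $H^*(J_b,\chi)$ both as the identity and as its monodromy under $\chi_1$. So this cohomology vanishes unless $\chi_1$ is trivial on $\mathcal G_b$.

If $\chi_1$ is trivial on $\mathcal G_b$, the normalization of the curve lifts to the cyclic cover of $S$ defined by $\chi_1$. The lifted curve has self-intersection $m^2e/i$, so it moves in a family of dimension $m^2e/2i+1$. Thus $R\pi_*\chi$ is supported in codimension at least $m^2e/4$. Since $J$ is smooth and $\pi$ is equidimensional, $H^k(J,\chi)=0$ for $k<m^2e/2$. ∎

*Proof of Theorem 1.2.* The local system $\chi$ is multiplicative, so chains with coefficients in $\chi$ form algebras $R^\chi$ and $C^\chi$. The proof of Proposition 4.1 applies to them unchanged. By Leray–Hirsch, $HQ(R^\chi)\to HQ(C^\chi)$ is onto.

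By (Q2) and (Q1), a bound $R^\chi_j\ge\gamma j$ for all $j\ge1$ therefore implies $C^\chi_m\ge\gamma m$. Lemma 6.1 allows $\gamma=1/2$ for every $e$, and $\gamma=e/2$ for $e\ge4$. In the latter case $me/2>2m-3+e/2$. By (6.1), the nontrivial eigenspaces vanish in the stated ranges. ∎

## 7. The homotopy type of the limit

Let $S$ be a K3 surface. We identify stacks with their homotopy types. The space $\mathcal V=\coprod_kBGL_k(\mathbb C)$ is a commutative semiring, $\mathfrak M$ is a $\mathcal V$-module, and $p$ is linear over $\dim:\mathcal V\to\mathbb N$.

**Proposition 7.1.** *The map $\mathfrak M\otimes_{\mathcal V}\mathbb N\to M$ is an integral homology equivalence.*

*Proof.* A $\mathcal V$-module is a product-preserving functor on the category of matrices with entries in $\mathcal V$, and base change is left Kan extension. So the source is the homotopy colimit of the spaces $\mathfrak M^k$ over the pairs $(k,a)$ with $a\in\mathbb N^k$. A morphism $(k,a)\to(l,b)$ is a matrix $A$ of vector spaces with $b\cdot\dim A=a$.

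Deleting the coordinates with $a_i=0$ is left adjoint to the inclusion of the pairs with all $a_i>0$. These pairs are therefore cofinal. The resulting diagram lies over $M$ by the maps $f_a$.

By Mayer–Vietoris, it suffices to show that the colimit of the spaces $f_a^{-1}(U)$ is acyclic for each star $U$, with barycentre $\xi$. By Lemma 2.2, this colimit has the homology of the part of $\mathfrak M^\delta\otimes_{\mathcal V}\mathbb N$ over $\xi$. But $\mathfrak M^\delta$ is the free $\mathcal V$-module on the set of stable sheaves. Its base change is the free $\mathbb N$-module on that set, which is the discrete set underlying $M$. So the part over $\xi$ is contractible. ∎

Let $\mathbf K$ be the group completion of $\mathfrak M$. Group completion is symmetric monoidal [GGN], and it sends $\mathcal V$ to $ku$. So $\mathbf K$ is a $ku$-module. Proposition 7.1 identifies the group completion of $M$ with
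$$\mathbf K\otimes_{ku}\mathbb Z=\operatorname{cone}\big(\beta:\Sigma^2\mathbf K\to\mathbf K\big),\tag{7.1}$$
where $\beta$ is the Bott element.

**Lemma 7.2.** *The $ku$-linear map $\phi:\mathbf K\to KU^S$ defined by the universal sheaf is an isomorphism on $\pi_i$ for $i\ge1$.*

*Proof.* By the group completion theorem, the identity component of $\Omega^\infty\mathbf K$ has homology $\varinjlim H_*(\mathfrak M_m,\mathbb Z)$. The identity component of $\Omega^\infty KU^S$ has rational cohomology $P$. So by Proposition 3.1, $\phi$ is a rational homology equivalence on these components.

We claim that the limit above is torsion free. Let $\ell$ be a prime, let $m$ be prime to $\ell e$, and apply Lemma 2.3 with $b=e$ and $\Bbbk=\mathbb F_\ell$. The integral cohomology of $M_{v'}$ is torsion free and even [Ma2]. Hence $H^k(\mathfrak M_m,\mathbb F_\ell)=0$ for odd $k\le k_m$. It follows that $H_k(\mathfrak M_m,\mathbb Z)$ has no $\ell$-torsion for $k<k_m$. Such $m$ are cofinal, which proves the claim. In particular $\pi_1\mathbf K=0$.

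The tautological map $K^0(S)\to H^2(\mathfrak M_1,\mathbb Z)$ is bijective, because $H^2(M_1,\mathbb Z)=w^\perp$ [Yo] and $w$ is primitive. Dually, $\phi$ is onto on $\pi_2$. The connected cover of $KU^S$ is a free $ku$-module on its $\pi_2$, so $\phi$ has a section on connected covers.

Thus $\phi$ is surjective on the integral homology of the identity components. It is injective because it is rationally injective and its source is torsion free. A homology equivalence of connected H-spaces is a weak equivalence. ∎

*Proof of Theorem 1.3.* By Lemma 7.2, $\pi_0\mathbf K=\mathbb Z$ and $\pi_{2i}\mathbf K=K^0(S)\cong\mathbb Z^{24}$ for $i\ge1$, while the odd groups vanish. The Bott map is bijective on $\pi_{2i}$ for $i\ge1$. It sends the generator of $\pi_0$ to the class with Mukai vector $w$.

By (7.1), the identity component of the group completion of $M$ is therefore a $K(\mathbb Z^{24}/\mathbb Zw,2)$. The telescope maps to it by a homology equivalence. The telescope is simply connected, because every $M_m$ is [PR1]. So this map is a weak equivalence. ∎
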